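\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\def\reals{{\mathbb R}}
\def\rationals{{\mathbb Q}}
\def\eps{{\varepsilon}}
\def\A{{\cal A}}
\def\F{{\cal F}}
\def\N{{\cal N}}
\def\T{{\cal T}}
\def\W{{\cal W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Intersection Searching amid Tetrahedra in Four Dimensions: \\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the following theorem of Ezra and Sharir: with $O^*(n^2)$ storage and
expected preprocessing, one can answer segment-intersection detection and counting queries, and
ray-shooting queries, amid $n$ arbitrary tetrahedra in $\reals^4$ in $O^*(n^{1/2})$ time.

The data structure uses one kind of partition and one recurrence, and it ends in tables of
constant size. It needs no cuttings on the boundaries of the partition cells, no structure for
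queries that lie in the zero set of a partitioning polynomial, no theory of ruled surfaces,
and no range searching structure as a black box. The same proof applies to convex polytopes of
constant complexity in any fixed dimension $d\ge 3$, where the storage becomes $O^*(n^{d/2})$.
\end{abstract}

%-------------------------------------------
\section{Introduction}

This paper concerns three kinds of queries on a set $\T$ of $n$ (three-dimensional) tetrahedra
in $\reals^4$: (i) \emph{detecting} whether a segment meets some tetrahedron of $\T$,
(ii) \emph{counting} the tetrahedra that a segment meets, and (iii) \emph{ray shooting}, that is,
finding a first tetrahedron met by a ray. The tetrahedra and the queries are closed sets, and
neither is assumed to be in general position.

A line in $\reals^4$ has six degrees of freedom, and range searching in the space of lines answers
these queries in\footnote{%
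  A bound $O^*(n^a)$ means $O(n^{a+\eps})$ for any prescribed $\eps>0$, with a constant that
  depends on $\eps$. As in \cite{ES4,ES3}, the model is a real RAM that can compute the roots of a
  constant-degree polynomial in constant time.}
$O^*(n^{2/3})$ time when $O^*(n^2)$ storage is available~\cite{ES4}. The main result of Ezra and
Sharir~\cite{ES4} is the following improvement, for which we give a new proof.
%--------------------------------------
\begin{theorem}[Ezra and Sharir~\protect{\cite[Theorem 1.2]{ES4}}]
  \label{thm:main}
  For any set of $n$ tetrahedra in $\reals^4$ one can build, in $O^*(n^2)$ expected time, a data
  structure of size $O^*(n^2)$ that answers every segment-intersection detection or counting
  query, and every ray-shooting query, in $O^*(n^{1/2})$ time.
\end{theorem}
%--------------------------------------

\paragraph{The earlier proof.}
The proof in \cite{ES4} extends the work of the same authors on triangles in
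$\reals^3$~\cite{ES3}. It partitions space by a polynomial $F$ given by Guth's
theorem~\cite{Guth}. A tetrahedron that crosses a cell is \emph{narrow} there if one of its
2-faces does so too, and is \emph{wide} otherwise. The narrow tetrahedra are few, and are treated
recursively. Most of the work goes into two further tasks.

The first is to search among the wide tetrahedra. The boundary of the cell is stratified,
cuttings of curved surfaces are built on the strata by vertical decomposition, and a secondary
recursion over pairs of prisms produces sets of tetrahedra that can be replaced by their
hyperplanes. These sets are passed to a structure of Agarwal and Matou\v{s}ek~\cite{AM}.
The second task is to answer queries contained in the zero set $Z(F)$. This takes a projection
to $\reals^3$, another partitioning polynomial, another version of the structure for wide
tetrahedra, and a case analysis of ruled and non-ruled surfaces.

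Agarwal et al.~\cite{AAEKS} treat wide objects in $\reals^3$ in a different way, labeling
pieces of them by the cells of a cylindrical algebraic decomposition. Their method also handles
curved queries. It relies on semi-algebraic range searching, has a larger query exponent for
segments, and again requires a structure for the zero set.

\paragraph{The present proof.}
We keep the partition into narrow and wide objects, and replace both tasks.

For the wide objects we reverse the order of the steps in \cite{ES4}. We first locate the two
ends of the query segment with respect to the supporting hyperplanes. Each canonical set that this
produces comes with a set, of constant complexity, of the segments that can reach it. The answer is
the same for all the segments in a connected component of that set, so it can be stored in a table.

We avoid the zero set altogether. Each tetrahedron is thickened infinitesimally, and then the input
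and the query are perturbed by much smaller amounts. This changes no answer, even a degenerate one,
and the perturbed query lies in no zero set.

The continuity argument behind the table (Lemma~\ref{lem:table}) is a reduced form of one in
\cite{ES4,ES3}. The ends of the segment are located by the classical multi-level, primal-dual
method~\cite{CSW,Mat}, and the partitions are computed by the sampling method of Agarwal et
al.~\cite{AAEZ}. Symbolic perturbation is due to Edelsbrunner and M\"ucke~\cite{EM} and
Yap~\cite{Yap}. Agarwal, Matou\v{s}ek and Sharir~\cite{AMS} used it to keep input points off a
zero set, at the price of unreliable answers on the boundary of the query range. The thickening,
a familiar device in real algebraic geometry~\cite{BPR}, removes that price here.
Ray shooting is obtained by parametric search~\cite{AM,Meg}, as in \cite{ES4}.
We prove all these steps, and quote only Guth's theorem, a bound on the number of cells, and
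textbook facts on quantifier elimination and random sampling.

Section~\ref{sec:generic} presents the data structure for generic data.
Section~\ref{sec:general} reduces arbitrary tetrahedra and queries to that case, and ends with the
extension to other dimensions.

%-------------------------------------------
\section{Segment-Intersection amid Facets: \\ The Generic Case}
\label{sec:generic}

A \emph{facet} is a sextuple $\Delta=(f;g_1,\ldots,g_5)$ of affine functions on $\reals^4$. It
represents the (possibly empty) face $f=0$ of the polyhedron $\{f\ge0,\, g_1\ge 0,\ldots,g_5\ge0\}$.
We write $f_\Delta$ for $f$ and $h_\Delta$ for the hyperplane $Z(f)$, and call the five 2-flats
$Z(f)\cap Z(g_i)$ the \emph{ridges} of $\Delta$.

In this section segments are directed and relatively open, and the segment $e=uv$ is identified
with the point $(u,v)\in\reals^8$. We say that $e$ \emph{starts} (resp., \emph{ends}) \emph{in} a
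set $R$ if $R$ contains all the points of $e$ that are sufficiently close to $u$ (resp., to $v$).
A semi-algebraic set $R$ meets $e$ in finitely many points and intervals, so $e$ starts either in
$R$ or in its complement. We say that $e$ \emph{enters} $\Delta$ if it starts in $\{f<0\}$, ends
in $\{f>0\}$, and $g_1,\ldots,g_5$ are positive at the point $e\cap h_\Delta$. Let $\nu(e,\F)$
be the number of facets of a set $\F$ that $e$ enters.

We are given $n$ facets and a query segment $pq$. We assume that they are \emph{generic}, meaning
that the $30n$ input coefficients and the eight coordinates of $p$ and $q$ are algebraically
independent over $\rationals$. In particular, all the hyperplanes and ridges are distinct, and we
can write
\begin{equation}
  \label{eq:dual}
  f_\Delta(x) = f_\Delta(0)\,(1-a_\Delta\cdot x), \qquad f_\Delta(0)\ne 0 ,
\end{equation}
where $a_\Delta\in\reals^4$ is the \emph{dual point} of $\Delta$. We denote by $\ell$ the line
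through $p$ and $q$. Fix $0<\eps\le 1$. Constants may depend on $\eps$ unless they are called
absolute. We will show:
%--------------------------------------
\begin{theorem}
  \label{thm:generic}
  For generic data, the facets entered by a query segment can be counted in
  $O(n^{1/2+\eps})$ time, using $O(n^{2+\eps})$ storage and expected preprocessing time.
\end{theorem}
%--------------------------------------

\paragraph{Objects of constant description.}
Call a number or a set \emph{explicit} if it is defined by a first-order formula of constant
length, in the language $0,1,+,\times,<$, whose parameters are $O(1)$ of the input coefficients.
We use three standard consequences of the cylindrical algebraic decomposition~\cite{BPR,SS}.
For any formula $\Phi(y,x)$, with $X_y=\{x \mid \Phi(y,x)\}$, there are
(a) an equivalent quantifier-free formula,
(b) finitely many formulas that define, for every $y$, the connected components of $X_y$, and
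(c) a formula that selects one point from every nonempty $X_y$.\footnote{%
  For (b), decompose with the variables $y$ first. Then $X_y$ is the union of boundedly many
  connected fibers of cells, and whether one of them meets the closure of another is a
  first-order condition on $y$. For (c), choose a point in the first nonempty fiber, one
  coordinate at a time.}
Thus an explicit set has $O(1)$ components, each of which is explicit and contains an explicit
point. By (a), explicit numbers are algebraic over the field generated by the input coefficients.

We store an explicit object as its formula, with pointers to its parameters. By (a), any
first-order statement of constant length about $p$, $q$ and explicit objects is decided by $O(1)$
\emph{tests}. A test finds the sign of an integer polynomial, from a fixed finite list, at $O(1)$
input coefficients and query coordinates. \emph{The algorithms of this section access the data
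only through tests.}

\paragraph{Polynomial partitions.}
The \emph{cells} of a nonzero $d$-variate polynomial $F$ are the connected components of
$\reals^d\setminus Z(F)$.
%--------------------------------------
\begin{theorem}[Guth~\cite{Guth} for (a), Warren~\cite{War} for (b)]
  \label{thm:guth}
  For each $d$ there is an integer $c_0$ such that the following hold for all $t\ge 1$.
  (a) For any finite set $\Gamma$ of $k$-flats in $\reals^d$, $0\le k<d$, there is a nonzero
  polynomial of degree at most $t$, each of whose cells meets at most $c_0|\Gamma|/t^{d-k}$ of
  the flats.
  (b) A nonzero polynomial of degree at most $t$ has at most $c_0t^d$ cells, and any hyperplane
  meets at most $c_0t^{d-1}$ of them.
\end{theorem}
%--------------------------------------

The next lemma is essentially from \cite{AAEZ}. We include the argument because we need the
polynomial to be explicit. Put $c_1=c_0+1$.
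%--------------------------------------
\begin{lemma}
  \label{lem:part}
  Given a set $\Gamma$ of $m$ explicit $k$-flats in $\reals^4$ and a constant integer $t\ge1$, one
  can find in $O(m)$ expected time a nonzero polynomial of degree at most $t$, with explicit
  coefficients, each of whose cells meets at most $c_1m/t^{4-k}$ of the flats, together with the
  list of these flats for each cell.
\end{lemma}
%--------------------------------------
\begin{proof}
The condition that a flat meets a given cell of a polynomial of degree at most $t$ is expressed by
one of $O(1)$ formulas in the coefficients of both. Hence the ranges that cells induce on flats have
constant VC-dimension. By the sampling theorem of Vapnik and Chervonenkis~\cite{VC} (see
\cite[Section 2.2]{AAEZ} for both facts), a random subset $\Gamma_0\subseteq\Gamma$ of a suitable
constant size has the following property with probability at least $1/2$. For every cell of every
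such polynomial, the fractions of $\Gamma_0$ and of $\Gamma$ that meet the cell differ by at most
$t^{-4}$. (If $\Gamma$ is smaller than that size, take $\Gamma_0=\Gamma$.)

The polynomials that satisfy Theorem~\ref{thm:guth}(a) for $\Gamma_0$ form a nonempty explicit set.
We select one of them, compute its lists in $O(m)$ time, and start again if some list is too long.
Each attempt succeeds with probability at least $1/2$.
\end{proof}

The following lemma is all that we need to know about zero sets.
%--------------------------------------
\begin{lemma}
  \label{lem:generic}
  Let $F$ be a nonzero polynomial on $\reals^4$, of constant degree $t$, with explicit coefficients.
  (a) $Z(F)$ contains only $O(1)$ of the hyperplanes $h_\Delta$ and $O(1)$ of the points $a_\Delta$.
  (b) $F$ vanishes at neither $p$ nor $q$, so it has at most $t$ zeros on $\ell$.
  (c) The line $\ell$ meets each $h_\Delta$ in a single point, and $F$ vanishes there only if
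  $h_\Delta\subseteq Z(F)$.
\end{lemma}
%--------------------------------------
\begin{proof}
(a) Each hyperplane in $Z(F)$ gives a different linear factor of $F$. If $\binom{t+4}{4}$ dual
points lay in $Z(F)$, the square matrix of the values at these points of all the monomials of degree
at most $t$ would be singular. But its determinant is a nonzero integer polynomial in the
coordinates of the points, and these are algebraically independent.

(b), (c) The coordinates of $p$ and $q$ are algebraically independent over the field generated by
the input coefficients, and hence over its algebraic closure $K$. So a nonzero rational function
of $(p,q)$ over $K$ does not vanish at the query. We apply this to $F(p)$, to $F(q)$, to
$f(q)-f(p)$, where $f=f_\Delta$, and to $F(z(p,q))$, where
\begin{equation}
  \label{eq:z}
  z(p,q) = \frac{f(q)\,p-f(p)\,q}{f(q)-f(p)}
\end{equation}
is the point $\ell\cap h_\Delta$. The last function is identically zero only if
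$h_\Delta\subseteq Z(F)$, since $z$ maps onto $h_\Delta$.
\end{proof}

%--------------------------------------
\paragraph{The structure and its analysis.}
An \emph{instance} is a pair $(\F,\Sigma)$, where $\F$ is a set of input facets and $\Sigma$ is an
explicit set of segments. A query in this instance asks for $\nu(e,\F)$, for a subsegment $e$ of
$pq$ that is known to belong to $\Sigma$. Consider the following conditions, each required for
all $e\in\Sigma$ and all $\Delta\in\F$.
\begin{itemize}
\item[(C1)] $e$ meets no ridge of $\Delta$.
\item[(C2)] $e$ starts in $\{f_\Delta<0\}$.
\item[(C3)] $e$ ends in $\{f_\Delta>0\}$.
\end{itemize}
An instance has \emph{level} $0$ if $\Sigma$ consists of all segments, and level
$j\in\{1,2,3\}$ if it satisfies the first $j$ conditions. The conditions are preserved when $\F$ or
$\Sigma$ is replaced by a subset. Our problem has level $0$, and at level $3$ nothing remains to be
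searched.
%--------------------------------------
\begin{lemma}
  \label{lem:table}
  In an instance of level $3$, $\nu(e,\F)$ is constant on each connected component of $\Sigma$.
  Hence queries take $O(1)$ time, after $O(|\F|)$ preprocessing.
\end{lemma}
%--------------------------------------
\begin{proof}
Let $\Delta=(f;g_1,\ldots,g_5)\in\F$. By (C2) and (C3), $f(u)<0<f(v)$ for every $uv\in\Sigma$. So the
point $z(u,v)$ of (\ref{eq:z}) lies on $uv$ and is a continuous function on $\Sigma$. By (C1), no $g_i(z(u,v))$
vanishes on $\Sigma$. The signs of these five functions, which determine whether $uv$ enters
$\Delta$, are therefore constant on each component. For each of the $O(1)$ components we select one
segment, and compute and store its count. A query finds its component and returns the stored count.
\end{proof}

Each of the other three levels is reduced to the next one, at the same cost. Let $r\ge2$ be a
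constant integer, to be fixed shortly, and put $D=r^3$.
%--------------------------------------
\begin{lemma}
  \label{lem:split}
  There is an absolute constant $c\ge1$ with the following property. From an instance
  $(\F,\Sigma)$ of level $j\le 2$, with $m$ facets, one can construct in $O(m)$ expected time
  \begin{itemize}
  \item[(i)] at most $cD^4$ instances $(\F',\Sigma)$ of level $j$, each with at most $cm/D^2$
  facets, and
  \item[(ii)] $O(1)$ instances of level $j+1$, each with at most $m$ facets,
  \end{itemize}
  so that a query in $(\F,\Sigma)$ reduces, in $O(1)$ time, to at most $cD$ queries in instances
  of type (i) and $O(1)$ queries in instances of type (ii).
\end{lemma}
%--------------------------------------

The proof is given in Sections~\ref{sec:narrow} and~\ref{sec:wide}. We apply the lemma recursively,
discard instances with no facets, and use Lemma~\ref{lem:table} at level $3$. The set $\Sigma$
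changes only when the level increases, so its description stays of constant length. Let $S_j(m)$
bound the storage and the expected preprocessing time, and let $Q_j(m)$ bound the query time, for
instances of level $j$ with at most $m$ facets. Then $S_3(m)=O(m)$ and $Q_3(m)=O(1)$, and for $j\le2$,
\begin{align*}
  S_j(m) & \le cD^4\, S_j(cm/D^2) + O(S_{j+1}(m)+m) , \\
  Q_j(m) & \le cD\, Q_j(cm/D^2) + O(Q_{j+1}(m)+1) .
\end{align*}
We choose $r$ so that $D^{2\eps}\ge 2c^4$. Then each of the three numbers
\[
c/D^2, \qquad cD^4(c/D^2)^{2+\eps}, \qquad cD(c/D^2)^{1/2+\eps}
\]
is at most $1/2$. So the recursion has depth $O(\log n)$, and induction on $m$ gives
$S_j(m)=O(m^{2+\eps})$ and $Q_j(m)=O(m^{1/2+\eps})$, for $j=2,1,0$ in turn.
Theorem~\ref{thm:generic} thus follows once Lemma~\ref{lem:split} is proved.

%--------------------------------------------
\subsection{Separating the narrow facets from the wide ones}
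\label{sec:narrow}

Let $j=0$. We apply Lemma~\ref{lem:part}, with $k=2$ and $t=D$, to the $5m$ ridges, and obtain a
polynomial $F$. We set aside the $O(1)$ facets whose hyperplanes lie in $Z(F)$
(Lemma~\ref{lem:generic}(a)); a query inspects them directly. Let $\F_0$ be the set of the remaining
facets. Call a facet of $\F_0$ \emph{narrow} at a cell $\tau$ of $F$ if one of its ridges meets $\tau$, and
\emph{wide} otherwise (whether or not it meets $\tau$). Let $\N_\tau$ and $\W_\tau$ be the sets of
these facets, and let $\Sigma_\tau$ be the set of all segments contained in $\tau$.

The instances of type (i) are the pairs $(\N_\tau,\Sigma)$. There are at most $c_0D^4$ of them,
and $|\N_\tau|\le 5c_1m/D^2$. The instances of type (ii) are the pairs $(\W_\tau,\Sigma_\tau)$,
which satisfy (C1).

\paragraph{Answering a query.}
By Lemma~\ref{lem:generic}(b), $Z(F)$ cuts the query segment $e$ into at most $D+1$ open segments
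$e_i$, each contained in a cell $\tau_i$. By Lemma~\ref{lem:generic}(c), no cut point lies on the
hyperplane of a facet of $\F_0$. Hence
\[
\nu(e,\F_0) = \sum_i \bigl( \nu(e_i,\N_{\tau_i}) + \nu(e_i,\W_{\tau_i}) \bigr) ,
\]
which is the required reduction. Segments are cut only in this step. Thus, at any depth of the
recursion, an endpoint of $e$ is $p$, or $q$, or a zero on $\ell$ of a single polynomial of the
structure, and each decision about $e$ takes $O(1)$ tests.

%--------------------------------------------
\subsection{Handling the wide facets}
\label{sec:wide}

Let $j=1$. Call a pair $(\A,R)$, with $\A\subseteq\F$ and $R\subseteq\reals^4$ explicit and
nonempty, \emph{resolved} if, for each $\Delta\in\A$, the function $f_\Delta$ has a constant nonzero
sign on $R$. Such a pair defines the instance
\begin{equation}
  \label{eq:next}
  \bigl( \{\Delta\in\A \mid f_\Delta<0 \text{ on } R\},\;
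         \{e\in\Sigma \mid e \text{ starts in } R\} \bigr) ,
\end{equation}
which has level $2$. A segment that starts in $R$ enters no facet $\Delta$ with $f_\Delta>0$ on $R$. So,
for such a segment $e\in\Sigma$, one query in (\ref{eq:next}) gives $\nu(e,\A)$. We produce resolved
pairs by one partition in the dual space, followed by one in the primal space.

\paragraph{The dual step.}
We apply Lemma~\ref{lem:part}, with $k=0$ and $t=r$, to the dual points of the facets of $\F$, and
obtain a polynomial $G$. We set aside, for direct inspection, the $O(1)$ facets whose dual points
lie in $Z(G)$ (Lemma~\ref{lem:generic}(a)). The other facets are partitioned into the sets
$\F_\omega=\{\Delta \in \F \mid a_\Delta\in\omega\}$, one for each cell $\omega$ of $G$, and
$|\F_\omega|\le c_1m/r^4$. Put
\[
U_\omega^+ = \{x \mid a\cdot x>1 \text{ for all } a\in\omega\}, \qquad
U_\omega^- = \{x \mid a\cdot x<1 \text{ for all } a\in\omega\} .
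\]
By (\ref{eq:dual}), each of these two sets, if nonempty, forms a resolved pair with $\F_\omega$.

\paragraph{The primal step.}
For each $\omega$ we apply Lemma~\ref{lem:part}, with $k=3$ and $t=r^2$, to the hyperplanes of the
facets of $\F_\omega$, and obtain a polynomial $H_\omega$. For each cell $\sigma$ of $H_\omega$, let
$\F_{\omega,\sigma}$ be the set of the facets of $\F_\omega$ whose hyperplanes meet $\sigma$. Since
$\sigma$ is connected, the pair $(\F_\omega\setminus\F_{\omega,\sigma},\,\sigma)$ is resolved.

The instances of type (ii) are those defined by the $O(1)$ resolved pairs of the two steps. The
instances of type (i) are the pairs $(\F_{\omega,\sigma},\Sigma)$. Their number is at most
$c_0r^4\cdot c_0r^8=c_0^2D^4$, and each has at most $c_1^2m/r^6=c_1^2m/D^2$ facets.

\paragraph{Answering a query.}
We compute $\nu(e,\F_\omega)$ for each $\omega$, and add up the results. If $e$ starts in
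$U_\omega^+$ or in $U_\omega^-$, one query of type (ii) suffices. Otherwise we call $\omega$
\emph{active}. By Lemma~\ref{lem:generic}(b), $e$ starts in some cell $\sigma$ of $H_\omega$, and
\[
\nu(e,\F_\omega) = \nu(e,\F_{\omega,\sigma}) + \nu(e,\F_\omega\setminus\F_{\omega,\sigma}) ,
\]
so an active cell costs one query of each type.

It remains to count the active cells. A point $x\in e$ that is close enough to the first endpoint of $e$
lies outside $U_\omega^+\cup U_\omega^-$ for every active $\omega$. As $\omega$ is connected, the
function $a\mapsto a\cdot x-1$ then vanishes somewhere on $\omega$. Hence all the active cells meet the
hyperplane $\{a \mid a\cdot x=1\}$, and by Theorem~\ref{thm:guth}(b) there are at most $c_0r^3=c_0D$
of them.

The case $j=2$ is the same, with ``ends'' in place of ``starts'', the last endpoint in place of the
first, and the two signs of $f_\Delta$ interchanged. This proves Lemma~\ref{lem:split}, with
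$c=5c_1^2$, and with it Theorem~\ref{thm:generic}. $\Box$

%-------------------------------------------
\section{Segment-Intersection amid Tetrahedra: \\ The General Case}
\label{sec:general}

We return to a set $\T$ of $n$ arbitrary tetrahedra and to an arbitrary closed query segment
$[p,q]$, possibly a single point. Each tetrahedron is written as
\[
T=\{x \mid f_1(x)\ge0,\ldots,f_6(x)\ge 0\} ,
\]
with two opposite inequalities for its hyperplane and four for its 2-faces. We also fix a point
$o$ outside a bounding box of $\T$.

\paragraph{Thickening and perturbing.}
Let $y_1,\ldots,y_M$, where $M=30n+12$, be the coefficients of all these functions, followed by the
coordinates of $o$, $p$ and $q$. We first add $\delta_0$ to the constant term of every function,
and then add $\delta_i$ to the $i$-th number, for $i=1,\ldots,M$. A tilde marks the result; thus
$\tilde T$ is the convex polyhedron $\{\tilde f_1\ge0,\ldots,\tilde f_6\ge0\}$. We say that a
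statement holds \emph{eventually} if it holds whenever $\delta_0>0$ is small enough, and each
$\delta_i>0$ is small enough in terms of $\delta_0,\ldots,\delta_{i-1}$. Finitely many statements
that hold eventually do so simultaneously.
%--------------------------------------
\begin{lemma}
  \label{lem:thick}
  Eventually, for each $T\in\T$, the segment $[\tilde p,\tilde q]$ meets $\tilde T$ if and only
  if $[p,q]$ meets $T$, and $\tilde o\notin\tilde T$.
\end{lemma}
%--------------------------------------
\begin{proof}
The number $\mu=\max_{0\le \lambda\le1}\min_i f_i((1-\lambda)p+\lambda q)$ depends continuously on
the data, and the segment meets the polyhedron exactly when $\mu\ge0$. The first step replaces
$\mu$ by $\mu+\delta_0$. For small $\delta_0$, this is positive if $\mu\ge0$ and negative if
$\mu<0$. Small enough $\delta_1,\ldots,\delta_M$ preserve this strict sign. The same argument
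applies to the segment $[o,o]$.
\end{proof}

We run the algorithms of Section~\ref{sec:generic} on the perturbed data, keeping the $\delta_i$ as
symbols and answering each test by its eventual sign. A test is now a polynomial of constant degree
in $O(1)$ of the $\delta_i$. Unless it is identically zero, its eventual sign is that of its nonzero
term with the smallest exponent of $\delta_M$, with ties broken by the exponent of $\delta_{M-1}$,
and so on. So a test still takes $O(1)$ time. The tests of the preprocessing do not involve the query.

To justify this simulation, fix the input and a query. Only finitely many tests are possible. We can
therefore choose real values $\delta_0,\delta_1,\ldots,\delta_M$, in this order, so that every test
has its eventual sign and the conclusion of Lemma~\ref{lem:thick} holds. Each $\delta_i$ is free to
vary in an interval. By avoiding countably many values we can also make $\tilde y_i$
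transcendental over $\rationals(\tilde y_1,\ldots,\tilde y_{i-1})$, for each $i\ge 1$. For the same
random choices, the symbolic run of the preprocessing and the query is then identical to the run on
these real, generic data. It has the same output and obeys the same bounds. The values $\delta_i$
serve only this argument, and are never computed.

\paragraph{Counting and detection.}
We may now drop the tildes and assume that the data are generic, that $\T$ consists of convex
polyhedra, and that $o$ lies in none of them. A polyhedron has six facets, the $i$-th of which has
$f_i$ in the role of $f$. For each $i$ we build the structure of Theorem~\ref{thm:generic} on the
$i$-th facets of the $n$ polyhedra. For distinct $u,v\in\{o,p,q\}$, six queries give the total
number $N(u,v)$ of facets that $uv$ enters.
%--------------------------------------
\begin{lemma}
  \label{lem:count}
  The number of polyhedra that meet $[p,q]$ is $N(p,q)+N(o,p)-N(p,o)$.
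\end{lemma}
%--------------------------------------
\begin{proof}
Suppose that $uv$ enters the $i$-th facet of $T$, at a point $z$. Then $z\in T$, and $f_i<0$ before
$z$. So $u\notin T$, and $z$ is the first point of $[u,v]\cap T$. The index $i$ is unique, since
the other five functions are positive at $z$.

Conversely, suppose that $u\notin T$ and that $[u,v]$ first meets $T$ at $z$. Then some $f_i$ is
negative before $z$ and zero at $z$. By Lemma~\ref{lem:generic}(b),(c), applied to the functions
$f_1,\ldots,f_6$, we have $z\ne v$, and the other five functions are nonzero, hence positive, at
$z$. So $uv$ enters the $i$-th facet. We conclude that
\[
N(u,v) = |\{T \mid T\cap[u,v]\ne\emptyset\}| - |\{T \mid u\in T\}| .
\]
Since $o$ lies in no polyhedron, $N(o,p)-N(p,o)$ is the number of polyhedra that contain $p$,
and the lemma follows.
\end{proof}

By Lemma~\ref{lem:thick}, this is exactly the number of original tetrahedra met by the original
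segment. This settles counting, and hence detection.

\paragraph{Ray shooting.}
For a ray $\{p+\lambda w \mid \lambda\ge0\}$, put $e_\lambda=[p,p+\lambda w]$. We seek the smallest
value $\lambda^*$ for which $e_{\lambda^*}$ meets a tetrahedron. Let $\alpha=0$, and take $\beta>0$
so that the ray stays outside the bounding box for $\lambda\ge\beta$. Two detection queries dispose
of the cases where $e_\alpha$ meets a tetrahedron or $e_\beta$ meets none. Otherwise
$\alpha<\lambda^*\le\beta$, and we maintain this invariant.

We simulate the counting query with $e_\lambda$ for all $\lambda\in(\alpha,\beta)$ at once. Its
recursion has depth $O(\log n)$, and each call makes $O(1)$ tests, which are chosen according to
earlier tests in that call and its ancestors. So the tests fall into $O(\log n)$ rounds, each
consisting of $O(n^{1/2+\eps})$ tests that are determined by the previous rounds. The outcome of a
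test depends only on the signs of $O(1)$ constant-degree polynomials in $\lambda$, namely its
coefficients as a polynomial in the $\delta_i$. In each round we sort the roots in $(\alpha,\beta)$
of those polynomials that are not identically zero, and locate $\lambda^*$ among them by a binary
search with $O(\log n)$ detection queries. This shrinks $(\alpha,\beta)$ to an interval on which all
the outcomes of the round are constant.

After the last round the count is constant on $(\alpha,\beta)$. It is zero just above $\alpha$,
since $\alpha<\lambda^*$, and so $\lambda^*=\beta$. The total time is $O(n^{1/2+\eps}\log^2n)$.
To output a tetrahedron, we keep a balanced binary tree over $\T$, with a counting structure at each
node, and descend it to a tetrahedron that meets $e_{\lambda^*}$. The additional storage,
preprocessing and query costs form geometric series, and do not affect the bounds.
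This completes the proof of Theorem~\ref{thm:main}. $\Box$

\medskip
\noindent{\bf Remarks. (i)}
The proof uses the tetrahedra only as bounded sets defined by $O(1)$ linear inequalities, and it
applies to such sets in $\reals^d$, for any fixed $d\ge3$. The ridges are then $(d-2)$-flats.
We put $D=r^{d-1}$, and give $F$, $G$ and $H_\omega$ the degree bounds $D$, $r$ and $r^{d-2}$.
Up to factors independent of $r$, Section~\ref{sec:wide} then creates
$r^d\cdot r^{d(d-2)}=D^d$ instances of type (i), each with $m/(r^d\cdot r^{d-2})=m/D^2$ facets, and
a query visits $r^{d-1}=D$ of them. The same three bounds hold in Section~\ref{sec:narrow}.
So $D^4$ is replaced by $D^d$ in the storage recurrence, and all three kinds of queries are answered
in $O^*(n^{1/2})$ time, with $O^*(n^{d/2})$ storage and expected preprocessing.

\medskip
\noindent{\bf (ii)}
For triangles in $\reals^3$ this recovers the ray-shooting bounds of \cite{ES3}, and shows that
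they hold for exact counting too. With the same $O^*(n^{3/2})$ storage, the bounds of \cite{AAEKS}
give $O^*(n^{5/9})$ time for a counting query.

\end{document}
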